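\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Pic}{\operatorname{Pic}}
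\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathrm{op}}

\title{Fano orbifold hosts for abelian varieties\\ over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kiem and Lee asked whether the derived category of any smooth
projective variety embeds into the derived category of a Fano
orbifold. We prove that it does for every abelian variety defined over
a number field, of any dimension and polarization type, and for all
its quotient stacks by finite groups. More generally, it does for
every variety over $\Qb$ whose $K$-motive is a summand of a sum of
$K$-motives of finite quotients of powers of curves. The main tool is
a gluing theorem for a class of subcategories in derived categories of
Fano orbifolds.
\end{abstract}

\section*{Introduction.}

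Fano varieties are scarce: in each dimension, they form finitely many
deformation families. However, their derived categories split into
pieces, and these pieces can come from varieties that are very far
from being Fano. In 2011, Bondal asked whether every smooth projective
variety $Y$ occurs in this way, that is, whether there always is a
smooth Fano variety $X$ and a fully faithful functor $\D(Y) \to \D(X)$
between the bounded derived categories of coherent sheaves (see
\cite{BBF}). This is known as the Fano visitor problem, and $X$ is
called a host of $Y$.

Hosts have been found for complete intersections \cite{KKLL}, for
curves \cite{N,FK}, for varieties of lines on cubic hypersurfaces
\cite{BFR} and for many K3 surfaces \cite{A}, among others. Each time,
the host comes from a geometric construction tailored to $Y$. Kiem and
Lee \cite[Question 1.6]{KiL} posed a version of the problem in which
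the host is allowed to be a Fano orbifold, and they solved it for
Jacobians, for some Kummer surfaces and for several other families. To
our knowledge, both versions are open in general.

Abelian varieties are a good test case. Lee and Moon \cite[Section
7]{LM2} proved that every Jacobian has a smooth Fano host, and this
covers principally polarized abelian varieties of dimension at most
$3$. Starting from dimension $4$, an abelian variety $A$ need not be
isogenous to a Jacobian, even over $\Qb$ (see \cite{Ts}). It is always
an isogeny factor of a Jacobian, and for rational motives, this is
enough. For derived categories it is not, since $\D(A \times B)$
usually does not contain $\D(A)$. Moreover, a semiorthogonal component
deforms together with the ambient variety, whereas a general
deformation of a curve destroys all the proper factors of its
Jacobian. Thus one cannot expect to find $A$ inside a host built from
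the curve alone.

\medskip

In this paper, we answer the question of Kiem and Lee for all abelian
varieties over $\Qb$.

\medskip

We do not construct the embedding geometrically. Instead, we single
out a class of categories that have orbifold hosts, and show that it
is closed under a very flexible operation: passing to a direct summand
of the $K$-motive. There are three steps. First, Belyi's Theorem
\cite{Be} allows us to put the derived category of a curve inside a
category that has no higher Hochschild cohomology, and still has an
orbifold host. Second, in such a category, every object is a vertex of
a finite commutative diagram that is exceptional as a whole. Third,
applying this to the kernel of a functor, we find that our class is
closed under gluing along arbitrary functors. Motivic summands can
then be extracted by gluing.

If one drops the Fano condition, closedness under gluing is a theorem
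of Orlov \cite{O2}. The idea that an identity in $K_0$ can force an
embedding of categories is due to Efimov \cite{E}. He developed a
version of Wall's finiteness obstruction for DG categories, and used
it to embed any smooth and proper category with decomposable diagonal
class into a category with a full exceptional collection. We do not
need his theorem, but our second step is in the same spirit. It
combines a compactness argument of To\"en and Vaqui\'e \cite{TV} with
Mather's mapping torus trick \cite{M}.

We should stress what is not proved here. Our hosts are orbifolds, so
we do not answer Bondal's original question for abelian varieties, and
the method does not reach abelian varieties with transcendental
moduli. The results are formulated in Section~\ref{s1} and proved in
Section~\ref{s2}.

\section{Statements.}\label{s1}

For a smooth projective variety $Y$, or for its quotient stack by a
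finite group, we denote by $\D(Y)$ the bounded derived category of
coherent sheaves with its standard enhancement.

\begin{defn}\label{host.def}
A {\em Fano orbifold host} of $Y$ is a quotient stack $[X/G]$ that
admits a fully faithful functor $\D(Y) \to \D([X/G])$, where $X$ is a
smooth Fano variety, and $G$ is a finite group acting on $X$ freely
outside a closed subset of codimension at least $2$.
\end{defn}

Such a stack has no inertia in codimension $\leq 1$, and its coarse
space is a Fano variety with quotient singularities. It is therefore a
Fano orbifold in the sense of \cite{KiL}. Our main result is the
following.

\begin{theorem}\label{ab.thm}
Let $A$ be an abelian variety over $\Qb$, and let $F$ be a finite
group acting on the variety $A$, not necessarily fixing the origin.
Then $[A/F]$ has a Fano orbifold host. In particular, so does $A$.
\end{theorem}

\begin{exa}
Taking free actions, we obtain hosts for all varieties over $\Qb$ that
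have a finite \'etale cover by an abelian variety. By the derived
McKay correspondence \cite{BKR,H}, we also obtain hosts for the Kummer
surface and for all the generalized Kummer varieties of any abelian
surface over $\Qb$.
\end{exa}

By a {\em product-quotient stack} we mean a stack $[C^n/\Gamma]$,
where $C$ is a smooth connected projective curve, and $\Gamma$ is a
finite group acting through a homomorphism to $H \wr S_n = H^n \rtimes
S_n$ for some finite group $H$ of automorphisms of $C$.

\begin{theorem}\label{mot.thm}
Let $Y$ be a smooth projective variety over $\Qb$, or its quotient
stack by a finite group. Assume that the class of the diagonal in
$K_0(Y \times Y)$ is an integral linear combination of the classes of
kernels of compositions
$$
\D(Y) \to \D(Z_j) \to \D(Y)
$$
of Fourier--Mukai functors, where the $Z_j$ are product-quotient
stacks over $\Qb$. Then $Y$ has a Fano orbifold host.
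\end{theorem}

The assumption says that the integral $K$-motive of $Y$ is a summand
of the sum of the $K$-motives of the $Z_j$. The link between the two
theorems is elementary.

\begin{lemma}\label{ab.le}
In the situation of Theorem~\ref{ab.thm}, the identity functor of
$\D([A/F])$ factors through $\D(Z)$ for a product-quotient stack $Z$.
\end{lemma}

The remaining statements are categorical. Fix a number field $k$. From
now on, a {\em category} is a small idempotent complete stable
$k$-linear $\infty$-category, or equivalently, a DG category over $k$
up to Morita equivalence. All limits, colimits, diagrams and group
actions are understood in the homotopy coherent sense, and $\Hom$ and
$\End$ stand for complexes. An object $E$ is {\em exceptional} if
$\End(E) = k$. Hochschild cohomology is $HH^*(\C) = \End(\Id_\C)$.

A category is {\em saturated} if it is smooth and proper. For a
saturated $\C$, we have $\Fun(\C,\C') \cong \C' \otimes \C^\op$, and
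any functor between saturated categories has both adjoints. We denote
the right adjoint of $\Phi$ by $\Phi^!$. The {\em gluing} $\A_1
\times_\Psi \A_2$ along a functor $\Psi:\A_2 \to \A_1$ is the category
of triples $(x,y,u)$ with $x \in \A_1$, $y \in \A_2$ and $u:x \to \Psi
y$. The complex of maps from $(x,y,u)$ to $(x',y',u')$ is the fiber of
\begin{equation}\label{glue}
\Hom(x,x') \oplus \Hom(y,y') \to \Hom(x,\Psi y'), \quad
(\phi,\psi) \mapsto u'\phi - \Psi(\psi)u.
\end{equation}
A gluing of saturated categories is saturated, and any two-term
semiorthogonal decomposition of a saturated category is a gluing (see
\cite{KuL,O2}).

A {\em $\Gamma$-category} is a category $\C$ with an action of a
finite group $\Gamma$. We denote by $\C^\Gamma$ the category of
equivariant objects; its complexes of maps are the $\Gamma$-invariants
in those of $\C$. In characteristic $0$, $\C^\Gamma$ is Morita
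equivalent to the crossed product of $\C$ and $\Gamma$. Therefore
$(-)^\Gamma$ preserves saturated categories, commutes with filtered
colimits, and is compatible with external tensor products. An adjoint
of an equivariant functor is canonically equivariant.

\begin{defn}
A $\Gamma$-category $\B$ is {\em hosted} if there is a surjection of
finite groups $\wt{\Gamma} \to \Gamma$ with kernel $N$, a smooth Fano
variety $X$ over $k$ with an action of $\wt{\Gamma}$, and a
$\Gamma$-equivariant fully faithful functor $\B \to \D(X)^N$. A
$\Gamma$-category $\B$ is {\em rigid} if it is saturated, $HH^*(\B) =
k$, and there is an equivariant object that is exceptional as an
object of $\B$.
\end{defn}

For a finite poset $I$, let $\D(I)$ be the category of $I$-diagrams of
perfect complexes over $k$. It is saturated, and $\D(I) \otimes \C$ is
the category $\Fun(I,\C)$ of $I$-diagrams in $\C$. It is generated by
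the exceptional objects $P_i$, $i \in I$, that corepresent the
evaluation functors.

\begin{lemma}\label{easy.le}
Each of the two properties, being hosted and being rigid, is preserved
by restriction along a group homomorphism, by tensor products, by
passing to the opposite category, and by passing from a
$\Gamma$-category $\B$ to the $(\Gamma \wr S_n)$-category $\B^{\otimes
n}$. For any finite poset $I$ with an action of $\Gamma$, the
$\Gamma$-category $\D(I)$ is hosted. If $I$ has a greatest element,
then $\D(I)$ is also rigid.
\end{lemma}

\begin{proof}
For hosted categories, use fibered products and wreath products of the
groups $\wt{\Gamma}$, products of the varieties $X$, and the duality
$\D(X)^\op \cong \D(X)$. For rigid categories, use the K\"unneth
formula.

Let $X$ be the product of copies of the blowup of $\PP^2$ in a point,
indexed by $I$, with $\Gamma$ permuting the factors. Let $E_j \subset
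X$ be the preimage of the exceptional curve $E$ in the $j$-th factor,
and put $D_i = \sum_{j \geq i}E_j$. On the blowup, $\calo$ and
$\calo(E)$ have cohomology $k$, and $\calo(-E)$ is acyclic. Thus
$\Hom(\calo(D_i),\calo(D_{i'}))$ is spanned by the natural inclusion
if $i' \leq i$, and vanishes otherwise. So $P_i \mapsto \calo(D_i)$
gives an equivariant fully faithful functor $\D(I) \to \D(X)$.
Finally, the cohomology of the nerve of $I$ computes both
$HH^*(\D(I))$, by \cite{GS}, and the endomorphisms of the constant
diagram $k$. If $I$ has a greatest element, the nerve is contractible.
\end{proof}

\begin{defn}
A saturated category $\A$ is a {\em rigid visitor} if it admits a
fully faithful functor to $\B^\Gamma$, for some finite group $\Gamma$
and some rigid hosted $\Gamma$-category $\B$.
\end{defn}

This property is preserved by finite extensions of $k$. A rigid
visitor need not be rigid itself, and the basic examples are not.

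\begin{lemma}\label{curve.le}
Any product-quotient stack over $\Qb$ has a model $Z$ over a number
field such that $\D(Z)$ is a rigid visitor.
\end{lemma}

The use of rigidity is that it makes every object a part of something
exceptional.

\begin{prop}\label{diag.prop}
Let $\C$ be a rigid $\Gamma$-category, and let $M \in \C^\Gamma$. Then
there exist a finite poset $I$ with a greatest element and an action
of $\Gamma$, a fixed element $i \in I$, and an equivariant diagram
$\theta:I \to \C$, such that $\theta(i) \cong M$ in $\C^\Gamma$, and
$\theta$ is an exceptional object of $\Fun(I,\C)$.
\end{prop}

\begin{prop}\label{glue.prop}
If $\A_1$ and $\A_2$ are rigid visitors, then so is their gluing $\A_1
\times_\Psi \A_2$ along any functor $\Psi$.
\end{prop}

\begin{prop}\label{mot.prop}
Let $\A$ be a saturated category. Assume that the class of $\Id_\A$ in
$K_0(\Fun(\A,\A))$ is an integral linear combination of classes of
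functors that factor through rigid visitors. Then $\A$ is a rigid
visitor.
\end{prop}

Theorem~\ref{mot.thm} is a combination of Lemma~\ref{curve.le} and
Proposition~\ref{mot.prop}. Proposition~\ref{glue.prop} can also be
applied directly.

\begin{exa}
A saturated full subcategory of a rigid visitor is a rigid visitor.
Thus by Orlov's blowup formula \cite{O1} and weak factorization
\cite{AKMW}, the property that $\D(Y)$ is a rigid visitor over some
number field is a birational invariant of smooth projective varieties
$Y$ over $\Qb$ of dimension at most $3$. In particular, every such
variety that is rational, or birational to an abelian variety, has a
Fano orbifold host.
\end{exa}

\section{Proofs.}\label{s2}

We begin with the two geometric lemmas.

\begin{proof}[Proof of Lemma~\ref{ab.le}]
If $\dim A = 0$, take $Z = [\PP^1/F]$ with the trivial action.
Otherwise, take the preimage in $A$ of a general complete intersection
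curve in $A/F$. It is $F$-stable, it is irreducible by Bertini's
Theorem, and it meets every divisor, so it does not lie in a translate
of a proper abelian subvariety. Let $C$ be its normalization, of genus
$g$, and put $J = \Pic^0(C)$, $P = \Pic^1(C)$. Then $C \to A$ factors
through a surjective equivariant map $s:P \to A$.

Let $A' \subset J$ be the abelian subvariety complementary, with
respect to the canonical polarization, to the connected kernel of the
linear part of $s$. It is $F$-stable, so $F$ acts on $B = J/A'$ by
group automorphisms. Fix $p_0 \in P$, and define an equivariant map
$$
t:P \to B, \qquad t(p) = \sum_{\phi \in F}(p - \phi p_0) \bmod A'.
$$
The linear part of $(s,t):P \to A \times B$ is an isogeny. If $K
\subset J$ is its kernel and $F' = K \rtimes F$, then $[(A \times
B)/F] \cong [P/F']$. Pulling back to $A \times B$ and restricting to
$A \times \{0\}$, we factor the identity of $\D([A/F])$ through
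$\D([P/F'])$. A fully faithful functor between saturated categories
has a left inverse, so it remains to embed $\D([P/F'])$ into some
$\D(Z)$.

Choose a positive integer $m > 2g-2$ that annihilates $K$, and let
$$
W = C^m \times_{\Pic^m(C)} P,
$$
where $P \to \Pic^m(C)$ is the $m$-th power map. The group $F' \times
S_m$ acts on $W$, with $K$ acting only on the factor $P$. The quotient
$W/S_m$ is a projective bundle over $P$. Therefore the $S_m$-invariant
part of the derived direct image of $\calo_W$ is $\calo_P$, and the
pullback functor
$$
\D([P/F']) \to \D(Z), \qquad Z = [W/(F' \times S_m)],
$$
is fully faithful.

To see that $Z$ is a product-quotient stack, let $\wt{C} \to C$ be the
maximal abelian \'etale cover of exponent dividing $m$, and let $H$ be
the finite group of all liftings to $\wt{C}$ of the automorphisms of
$C$ that come from $F$. Then $\wt{C}^m$ is the maximal such cover of
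$C^m$, and $W$ is a connected cover of the same kind, so that
$\wt{C}^m$ is a Galois \'etale cover of $W$. Since $\pi_1(\wt{C}^m)$
is characteristic in $\pi_1(C^m)$, the action of any element of $F'
\times S_m$ lifts from $W$ to $\wt{C}^m$. Any lifting differs from an
element of $H \wr S_m$ by a deck transformation over $C^m$, and thus
lies in $H \wr S_m$. Hence $Z \cong [\wt{C}^m/\Gamma]$, where $\Gamma$
is the group of pairs of an element of $F' \times S_m$ and its
lifting.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{curve.le}]
The argument involves finitely many varieties, maps and bundles over
$\Qb$, and we choose $k$ so that all of them are defined over it. Let
the stack be $[C^n/\Gamma]$, with $\Gamma \to H \wr S_n$. By Belyi's
Theorem \cite{Be}, there is a finite map $C/H \to \PP^1$ that is
unramified outside $\{0,1,\infty\}$ and sends all the branch points of
$C \to C/H$ into this set. Choose a Galois cover $C' \to \PP^1$ of
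genus at least $2$ that is unramified outside $\{0,1,\infty\}$ and
dominates $C$. Let $H'$ be the Galois group of $C'$ over $C/H$, and
put $\Gamma' = \Gamma \times_{H \wr S_n}(H' \wr S_n)$. The quotient of
$(C')^n$ by the kernel of $\Gamma' \to \Gamma$ is $C^n$, so the
pullback $\D([C^n/\Gamma]) \to \D([(C')^n/\Gamma'])$ is fully
faithful.

We may therefore assume that $C$ has genus $g \geq 2$, and that
$\Gamma$ acts through $G \wr S_n$, where $C \to C/G = \PP^1$ has
exactly three branch points. It suffices to embed $\D(C)$
equivariantly into a rigid hosted $G$-category $\B$. Indeed,
$\D([C^n/\Gamma])$ then embeds into $(\B^{\otimes n})^\Gamma$, and
Lemma~\ref{easy.le} applies.

We first check that the $G$-category $\D(C)$ is hosted. Let $X$ be the
moduli space of stable bundles on $C$ of rank $2g-1$ and determinant
$\omega_C$. The rank and the degree are coprime, so $X$ is a smooth
Fano variety with $\Pic(X) = \Z$, and by \cite[Theorem A]{LM1}, the
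Poincar\'e bundle $\E$ on $C \times X$ defines a fully faithful
functor $\D(C) \to \D(X)$. The group $G$ acts on $X$, and for any
$\gamma \in G$, $\gamma^*\E$ is the twist of $\E$ by a line bundle on
$X$. Since $G$ acts trivially on $\Pic(X)$, comparing determinants
shows that this line bundle is trivial. The bundle $\E$ is simple, so
the obstruction to making it equivariant is a class in
$H^2(G,\Qb^{\times})$. Choose a projective representation $V$ of $G$
such that $\calo_{\PP(V)}(1)$ has the opposite obstruction. Then $\E
\boxtimes \calo(1)$ is equivariant, and it gives an equivariant fully
faithful functor $\D(C) \to \D(X \times \PP(V))$.

Now let $l = |G|$, let $Q_0$ be the poset of all functions $G \to
\{0,1,\dots,l\}$, and let $Q = Q_0 \times Q_0$. The group $G \times G$
acts on $Q$ by left and right translations. Let it act on $C$ through
the first factor, and put
$$
\B = (\D(Q) \otimes \D(C))^{G \times 1}.
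$$
This is a saturated category with an action of the second factor $G$,
and it is hosted by Lemma~\ref{easy.le}. The constant diagram
$\calo_C$ is an equivariant object of $\B$, and its endomorphisms are
$H^*(C,\calo_C)^G = k$. The pairs $(\delta_\gamma,0)$, where
$\delta_\gamma$ is the indicator function of $\gamma \in G$, form a
discrete subposet $G \subset Q$. Left Kan extension from this subposet
gives an equivariant fully faithful functor
$$
\D(C) \cong \D(G \times C)^{G \times 1} \to \B.
$$

It remains to show that $HH^*(\B) = k$. By the standard formula for
the Hochschild cohomology of an equivariant category \cite[Section
4]{P} and the K\"unneth formula, we have
\begin{equation}\label{hh}
HH^*(\B) \cong \Big(\bigoplus_{\gamma \in G} U_\gamma \otimes V_\gamma
\otimes V_\gamma\Big)^G,
\end{equation}
where $U_\gamma$ and $V_\gamma$ are the complexes $\Hom(\Id,\gamma)$
for $\D(C)$ and $\D(Q_0)$, and $G$ acts by conjugation. We have $V_1 =
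k$ by Lemma~\ref{easy.le}, and $U_1 = H^*(C,\calo_C) \oplus
H^{*-1}(C,T_C)$. The invariant parts of the direct images of $\calo_C$
and $T_C$ on $\PP^1$ are $\calo$ and $T_{\PP^1}(-3) = \calo(-1)$. Thus
the term $\gamma = 1$ contributes $k$ to \eqref{hh}.

Let $\gamma \neq 1$. The graph of $\gamma$ meets the diagonal of $C
\times C$ transversally, so $U_\gamma$ is the sum of the tangent lines
at the fixed points of $\gamma$, placed in degree $1$. On each of
these lines, $\gamma$ acts by a scalar different from $1$. So it
suffices to prove that $V_\gamma$ has one-dimensional cohomology, on
which $\gamma$ acts by $\pm 1$.

The incidence algebra of $Q_0$ is a tensor power of the path algebra
of a linear quiver. Hence it has a projective bimodule resolution
indexed by the faces $c$ of the decomposition of $[0,l]^G$ into unit
cubes. Let $c^-$ and $c^+$ be the least and the greatest vertex of
$c$. Up to replacing $\gamma$ with its inverse, $V_\gamma$ is then the
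complex of cellular cochains supported on the faces such that $c^-(h)
\leq c^+(\gamma h)$ for all $h \in G$. That is,
$$
H^*(V_\gamma) = H^*\Big([0,l]^G,\bigcup_{h \in G}Z_h;k\Big), \qquad
Z_h = \{x : \lfloor x_h \rfloor > \lceil x_{\gamma h} \rceil\}.
$$
For a subset $R \subset G$, the intersection of the $Z_h$, $h \in R$,
is empty if $R$ contains an orbit of $\gamma$. Otherwise it is a
product of sets of the form
$$
\{(x_0,\dots,x_m) \in [0,l]^{m+1} : \lfloor x_{j+1} \rfloor > \lceil
x_j \rceil \text{ for all } j < m\}, \qquad 0 \leq m < l.
$$
Such a set is contractible: slide $x_0$ down to $0$, then $x_1$ down
to $1$, and so on. By the nerve lemma, $\bigcup Z_h$ is homotopy
equivalent to the join of the boundaries of the simplices spanned by
the orbits of $\gamma$, and this join is a sphere. Thus
$H^*(V_\gamma)$ is one-dimensional. It is defined over $\Z$, so
$\gamma$ acts on it by $\pm 1$.
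\end{proof}

For Proposition~\ref{diag.prop}, we need to present categories by
generators and relations. Until the end of its proof, categories and
functors are only assumed to be $\Q$-linear.

For a poset or a space $I$, denote by $\Q[I]$ the free category on
$I$, so that functors from $\Q[I]$ are the same as $I$-diagrams. If
$I$ is a finite poset, $\Q[I]$ consists of bounded complexes of finite
sums of the representable presheaves $h_i$, where $h_i(j) = \Q$ for $j
\leq i$, and $h_i(j) = 0$ otherwise. A {\em localization} is a Verdier
quotient followed by the idempotent completion. Localizations are
closed under composition, and restriction along a localization is
fully faithful on categories of functors.

A {\em chart} of a $\Gamma$-category $\F$ is a finite poset $I$ with
an action of $\Gamma$, together with an equivariant diagram $\theta:I
\to \F$ such that $\Q[I] \to \F$ is a localization. Any chart remains
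a chart if we add a new greatest element and send it to $0$.

Given a morphism $u:a \to b$ in $\F$, we can {\em kill} it. By this we
mean taking the pushout along $\Gamma$ copies of the functor $\Q[\{0 <
1\}] \to \Q[\{0\} \sqcup \{1\}]$ that sends the arrow to zero, with
the copies attached along the morphisms $\gamma u$. The result is a
$\Gamma$-category $\F'$. A functor from $\F'$ is a functor $\Phi$ from
$\F$ together with null-homotopies of all the $\Phi(\gamma u)$. In DG
terms, we adjoin free generators $z_\gamma$ with $dz_\gamma = \gamma
u$.

\begin{lemma}\label{chart.le}
Let $\theta:I \to \F$ be a chart, and let $\F'$ be obtained from $\F$
by killing a morphism $u:a \to b$ between shifts of objects in
$\theta(I)$. Then $\theta$ extends to a chart $I' \to \F'$, with $I
\subset I'$.
\end{lemma}

\begin{proof}
We may assume that $I$ has a greatest element $o$, and $\theta(o) =
0$. The cone $c$ of $u$ is the image of some $L \in \Q[I]$. We claim
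that for some integer $e$, some finite poset $J$ and some monotone map
$\ell:J \to I$, we have
\begin{equation}\label{colim}
c[e] \cong \colim_J(\theta \circ \ell).
\end{equation}

Consider finite simplicial complexes $T$ whose simplices $\sigma$
carry labels $\ell(\sigma) \in I$, with $\ell(\tau) \geq \ell(\sigma)$
whenever $\tau$ is a face of $\sigma$. The simplices with labels $\geq
i$ form a subcomplex $T_i$, and rational simplicial chains of these
subcomplexes form an object $C_*(T_\bullet) \in \Q[I]$. Let $J$ be the
set of simplices ordered by reverse inclusion. The standard complex
for $\colim_J h_{\ell(\sigma)}$, evaluated at $i$, is the chain
complex of the barycentric subdivision of $T_i$. Thus this colimit is
$C_*(T_\bullet)$. Since $h_o$ goes to $0$ in $\F$, it suffices for
\eqref{colim} to find a complex $T$ with a base point labelled by $o$
such that the reduced chain complex $\wt{C}_*(T_\bullet)$ is
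isomorphic to $L[e]$.

For $e \gg 0$, the object $L[e]$ is obtained from $0$ by successively
taking cones of maps from objects $h_i[m]$, where all the $m$ lie
between $N$ and $2N$ for some $N \geq 1$. We start with a point, and
realize the cones one by one. At each stage, every $T_i$ will be
$N$-connected. The next map $h_i[m] \to \wt{C}_*(T_\bullet)$ is a
class in $H_m(T_i,\Q)$. By the rational Hurewicz Theorem, after
multiplying it by a non-zero integer, we can represent it by a
simplicial map from a triangulated $m$-sphere to $T_i$. This
multiplication does not change the cone. Attach to $T$ a simplicial
mapping cone of this map, and label all the new simplices by $i$. Up
to homotopy, this adds one $(m+1)$-cell to $T_j$ for $j \leq i$, and
it leaves the other $T_j$ unchanged. So it realizes the next cone, and
\eqref{colim} follows.

Now put $I' = I \sqcup (\Gamma \times (J \sqcup \{z\}))$. In addition
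to the order relations in $I$ and in each copy of $J$, we let
$$
(\gamma,\sigma) \leq (\gamma,z), \qquad\text{and}\qquad (\gamma,\sigma)
\leq i \ \text{ if } \ \gamma\ell(\sigma) \leq i,
$$
for $\gamma \in \Gamma$, $\sigma \in J$, $i \in I$. Every chain in
$I'$ lies either in $I \sqcup (\{\gamma\} \times J)$ or in $\{\gamma\}
\times (J \sqcup \{z\})$ for some $\gamma$, and the inclusion of $I$
into the former has a left adjoint given by $\gamma\ell$. Therefore an
$I'$-diagram that inverts all the arrows $(\gamma,\sigma) \leq
\gamma\ell(\sigma)$ is the same as an $I$-diagram together with
cocones on its pullbacks along the maps $\gamma\ell$. Require in
addition that the $I$-diagram comes from a functor $\Phi$ on $\F$. By
\eqref{colim}, the cocones then amount to objects $w_\gamma$ and maps
$\Phi(\gamma c)[e] \to w_\gamma$. Finally, require the compositions
$$
\Phi(\gamma b)[e] \to \Phi(\gamma c)[e] \to w_\gamma
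$$
to be invertible. Then what remains is $\Phi$ together with
retractions $\Phi(\gamma c) \to \Phi(\gamma b)$, that is,
null-homotopies of the maps $\Phi(\gamma u)$.

Each of the three requirements corresponds to a localization, so $\F'$
is a localization of $\Q[I']$. The resulting diagram $I' \to \F'$ is
equivariant, since it is obtained by extending $\theta$ to $\{1\}
\times (J \sqcup \{z\})$ and translating this extension by $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{diag.prop}]
Since $k/\Q$ is finite and separable, $\C$ is saturated as a
$\Q$-linear category, and its Hochschild cohomology over $\Q$ is still
$k$. Let $S$ be a set with three elements and the trivial action of
$\Gamma$. Map it to $\C$ by choosing three equivariant objects: an
exceptional object $E$, the object $M$, and the sum of the translates
of a generator. For $\Gamma$-categories under $\Q[S]$, say that a
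functor is a {\em finite extension} if it is obtained by killing
finitely many morphisms between shifts of objects of $S$, one after
another. Finite extensions are stable under pushouts.

We first show that $\C$ is a retract of a finite extension of $\Q[S]$,
by the argument of \cite{TV}. The complexes of maps between our three
objects form a DG category with an action of $\Gamma$ that fixes the
objects. Choose its semifree resolution in which $\Gamma$ permutes the
generators freely. This represents $\C$ as a filtered colimit of
finite extensions of $\Q[S]$. For any $\Gamma$-category $\F$ under
$\Q[S]$, the space of equivariant functors $\C \to \F$ under $\Q[S]$
is a fiber of the map of maximal subgroupoids induced by
$$
(\F \otimes_\Q \C^\op)^\Gamma \to \prod_S \F^\Gamma.
$$
This commutes with filtered colimits in $\F$. Therefore there is a
finite extension $\F$ of $\Q[S]$, and equivariant functors $s:\C \to
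\F$, $q:\F \to \C$ with $qs \cong \Id$, all under $\Q[S]$.

Next we apply Mather's trick \cite{M}. The mapping torus $T(f)$ of an
endomorphism $f$ is the coequalizer of $f$ and the identity. In any
$\infty$-category with finite colimits, $T(sq) \cong T(qs)$, since
both are the colimit of the diagram formed by $s$ and $q$ on the
oriented cycle of length $2$. Applying this to the arrows $\Q[S] \to
\F$ and $\Q[S] \to \C$, we get an equivariant equivalence
$$
T(sq) \cong T(\Id_\C) = \C \otimes_\Q \Q[S^1]
$$
under $\Q[S \times S^1]$, where $S^1$ is the circle.

We claim that $T(sq)$ is a finite extension of $\Q[S \times S^1]$.
Indeed, it is the pushout of the codiagonal of $\F$ along $(\Id,sq):\F
\sqcup \F \to \F$. Factor the codiagonal as
$$
\F \sqcup \F \to \F \sqcup_{\Q[S]} \F \to \F.
$$
Since $sq$ is a functor under $\Q[S]$, pushing out the first arrow
gives $\F \sqcup_{\Q[S]} \Q[S \times S^1]$, and this is a finite
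extension of $\Q[S \times S^1]$. The second arrow is itself a finite
extension: each morphism killed in $\F$ has two null-homotopies in $\F
\sqcup_{\Q[S]} \F$, and we kill their differences, in the order in
which they were introduced. This proves the claim.

Let $K$ be obtained from $S \times S^1$ by collapsing to a point the
circle that corresponds to $E$, and put
$$
\T = (\C \otimes_\Q \Q[S^1]) \sqcup_{\Q[S \times S^1]} \Q[K].
$$
This is a finite extension of $\Q[K]$. The poset of simplices of a
triangulation of $K$, with the trivial action, is a chart of $\Q[K]$,
and we may assume that it contains $S$. By Lemma~\ref{chart.le}, $\T$
has a chart $I$ that contains $S$ as a set of fixed elements. We may
assume that $I$ has a greatest element.

A functor $\T \to \C$ consists of an endofunctor of $\C$, its
automorphism, and a trivialization of this automorphism on $E$. Let
$\tau:\T \to \C$ be the equivariant functor given by the identity
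functor and the identity automorphism. Then
$$
\End(\tau) \cong \big(HH^*(\C) \otimes C^*(S^1)\big) \times_{\End(E)
\otimes C^*(S^1)} \End(E),
$$
where $C^*(S^1)$ is the cochain complex of the circle. By rigidity,
the evaluation map $HH^*(\C) \to \End(E)$ is an isomorphism, so that
$\End(\tau) = k$. Let $\theta$ be the composition $I \to \T \to \C$.
Since $I$ is a chart, $\End(\theta) \cong \End(\tau) = k$, and
$\theta$ sends one of the elements of $S$ to $M$.
\end{proof}

We now return to $k$-linear categories.

\begin{proof}[Proof of Proposition~\ref{glue.prop}]
For $j = 1,2$, let $\A_j \subset \B_j^{\Gamma_j}$, with $\B_j$ rigid
and hosted. The forgetful functor $f_j:\A_j \to \B_j$ is equivariant
for the trivial action on $\A_j$, and $\Hom(f_jx,f_jx')^{\Gamma_j} =
\Hom(x,x')$. In particular, the unit $y \to f_2^!f_2y$ identifies $y$
with the $\Gamma_2$-invariant summand of $f_2^!f_2y$. Let $\Gamma =
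\Gamma_1 \times \Gamma_2$ act on $\B_j$ through $\Gamma_j$, and
consider the equivariant functor
$$
\Phi = f_1 \circ \Psi \circ f_2^!:\B_2 \to \B_1.
$$
The unit gives a map $f_1\Psi \to \Phi f_2$, hence a functor
\begin{equation}\label{up}
\A_1 \times_\Psi \A_2 \to (\B_1 \times_\Phi \B_2)^\Gamma.
\end{equation}
We have $\Hom(f_1x,\Phi f_2y)^\Gamma = \Hom(x,\Psi
f_2^!f_2y)^{\Gamma_2} = \Hom(x,\Psi y)$, so by \eqref{glue}, this
functor is fully faithful.

By Lemma~\ref{easy.le}, the $\Gamma$-category $\C = \Fun(\B_2,\B_1) =
\B_1 \otimes \B_2^\op$ is rigid. Proposition~\ref{diag.prop} provides
an exceptional equivariant diagram $\theta:I \to \C$ with $\theta(i)
\cong \Phi$. Consider the $\Gamma$-category
$$
\cH = \Fun(I,\C) \otimes \B_2 = \D(I) \otimes \B_1 \otimes (\B_2^\op
\otimes \B_2).
$$
It is rigid and hosted, again by Lemma~\ref{easy.le}. Since $\theta$
is exceptional, the equivariant functor $\beta:\B_2 \to \cH$, $y
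\mapsto \theta \otimes y$, is fully faithful. Let $\rho:\cH \to \B_1$
be the tensor product of the evaluation at $i$, the identity of
$\B_1$, and the pairing $\Hom$ on $\B_2^\op \otimes \B_2$. Then $\rho$
is equivariant, and $\rho\beta \cong \Phi$. The left adjoint of $\rho$
is
$$
\alpha(x) = P_i \otimes x \otimes \Delta,
$$
where $\Delta \in \B_2^\op \otimes \B_2$ corepresents the pairing. The
endomorphisms of $\Delta$ are those of the diagonal bimodule, that is,
$HH^*(\B_2) = k$. Thus $\alpha$ is also fully faithful.

A map $x \to \Phi y = \rho\beta y$ is the same as a map $\alpha x \to
\beta y$. We conclude that $\B_1 \times_\Phi \B_2$ embeds
equivariantly into the category $\D(\{0 < 1\}) \otimes \cH$ of arrows
in $\cH$. This category is rigid and hosted, and it remains to compose
with \eqref{up}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mot.prop}]
Let $\T \subset \Fun(\A,\A)$ be the full subcategory of functors
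isomorphic to those that factor through a rigid visitor. It is closed
under shifts, and it is also closed under cones. Indeed, assume given
rigid visitors $\J_1$, $\J_2$, functors $Q_j:\A \to \J_j$, $R_j:\J_j
\to \A$, and a map $\delta:R_1Q_1 \to R_2Q_2$. The gluing $\J$ of
$\J_1$ and $\J_2$ along $R_1^!R_2$ consists of triples $(x,y,R_1x \to
R_2y)$, and it is a rigid visitor by Proposition~\ref{glue.prop}. The
cone of $\delta$ is the composition of $(Q_1,Q_2,\delta):\A \to \J$
and the functor $\J \to \A$ that takes the cone of $R_1x \to R_2y$.

Moreover, $\T$ contains the functors $a \otimes \Hom(b,-)$, since they
factor through the derived category of a point. These functors
generate $\Fun(\A,\A) = \A \otimes \A^\op$ under cones and summands.
Thus $\T$ is a dense triangulated subcategory. By Thomason's Theorem
\cite[Theorem 2.1]{T}, an object lies in such a subcategory as soon as
its class lies in the image of $K_0(\T)$. Hence $\Id_\A \in \T$. That
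is, there is a rigid visitor $\J$, and functors $Q:\A \to \J$, $R:\J
\to \A$ with $RQ \cong \Id$.

It remains to embed $\A$ into a gluing of two copies of $\J$. Let $P$
be the left adjoint of $R$, and let $v:P \to Q$ be adjoint to the
isomorphism $\Id \cong RQ$. Passing to right adjoints, we also get a
map $Q^! \to R$. Use these two maps to define an endofunctor
$$
\Psi = PR \times_{QR} QQ^!
$$
of $\J$. Then $\Psi Q = P \times_Q QQ^!Q$. If $\eta:\Id \to Q^!Q$ is
the unit, its composition with $Q^!Q \to RQ \cong \Id$ is the
identity. Therefore $\id_P$ and $Q(\eta) \circ v$ define a map $u:P
\to \Psi Q$, and we obtain a functor
\begin{equation}\label{emb}
(P,Q,u):\A \to \J \times_\Psi \J.
\end{equation}

Take $a,a' \in \A$. For any $b \in \A$, we have $\Hom(Pa,Qb) =
\Hom(a,b)$. Thus composition with $v$ gives maps
$$
\epsilon_P:\Hom(Pa,Pa') \to \Hom(a,a'), \qquad \epsilon_Q:\Hom(Qa,Qa')
\to \Hom(a,a'),
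$$
left inverse to the maps induced by $P$ and $Q$. The same
identification with $b = Q^!Qa'$ shows that
$$
\Hom(Pa,\Psi Qa') = \Hom(Pa,Pa') \times_{\Hom(a,a')} \Hom(Qa,Qa'),
$$
where the fibered product is taken along $\epsilon_P$ and
$\epsilon_Q$. On cohomology, the map \eqref{glue} becomes
$$
(\phi,\psi) \mapsto \big(\phi - P(\epsilon_Q\psi),\
Q(\epsilon_P\phi) - \psi\big).
$$
Let $H$ be the cohomology of $\Hom(a,a')$, and let $U$ and $V$ be the
kernels of $\epsilon_P$ and $\epsilon_Q$ on cohomology. Then our map
is
$$
(H \oplus U) \oplus (H \oplus V) \to H \oplus U \oplus V, \qquad
(h,x,h',y) \mapsto (h-h',x,-y).
$$
It is surjective, and its kernel is the diagonal copy of $H$. So
\eqref{emb} is fully faithful, and we are done by
Proposition~\ref{glue.prop}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{mot.thm} and \ref{ab.thm}]
Choose a number field $k$ over which $Y$, the stacks $Z_j$, the
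kernels and the relation in $K_0$ are all defined. By
Lemma~\ref{curve.le}, after enlarging $k$ we may assume that the
categories $\D(Z_j)$ are rigid visitors. By
Proposition~\ref{mot.prop}, so is $\D(Y)$. In particular, it embeds
into $\D([X/G])$ for some smooth Fano variety $X$ with an action of a
finite group $G$. Let $V$ be the regular representation of $G$. Then
$X' = X \times \PP(V \oplus V)$ is Fano, $G$ acts on it freely outside
a subset of codimension at least $2$, and the pullback $\D([X/G]) \to
\D([X'/G])$ is fully faithful. Extending the scalars to $\Qb$, we
obtain Theorem~\ref{mot.thm}. Theorem~\ref{ab.thm} follows from it by
Lemma~\ref{ab.le}.
\end{proof}

Let us finish by locating the restriction on the base field. It enters
twice, through Belyi's Theorem and through
Proposition~\ref{diag.prop}, and neither statement holds over
$\mathbb{C}$. For the latter, the reason is that exceptional diagrams
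do not deform, so they cannot account for the objects in a continuous
family. A host for a very general complex abelian variety would have
to move together with it, and constructing such hosts seems to require
a different idea.

\begin{thebibliography}{AKMW}
{\footnotesize

\bibitem[AKMW]{AKMW} D. Abramovich, K. Karu, K. Matsuki, and J.
W{\l}odarczyk, {\em Torification and factorization of birational
maps}, J. Amer. Math. Soc. {\bf 15} (2002), 531--572.

\bibitem[A]{A} A. Aravena, {\em Fano visitor problem for K3 surfaces},
arXiv:2410.06436.

\bibitem[BFR]{BFR} P. Belmans, L. Fu, and T. Raedschelders, {\em
Derived categories of flips and cubic hypersurfaces},
arXiv:2002.04940.

\bibitem[Be]{Be} G. Belyi, {\em On Galois extensions of a maximal
cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 43} (1979),
267--276.

\bibitem[BBF]{BBF} M. Bernardara, M. Bolognesi, and D. Faenzi, {\em
Homological projective duality for determinantal varieties}, Adv.
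Math. {\bf 296} (2016), 181--209.

\bibitem[BKR]{BKR} T. Bridgeland, A. King, and M. Reid, {\em The McKay
correspondence as an equivalence of derived categories}, J. Amer.
Math. Soc. {\bf 14} (2001), 535--554.

\bibitem[E]{E} A. Efimov, {\em Wall finiteness obstruction for DG
categories}, preprint, 2023.

\bibitem[FK]{FK} A. Fonarev and A. Kuznetsov, {\em Derived categories
of curves as components of Fano manifolds}, J. London Math. Soc. {\bf
97} (2018), 24--46.

\bibitem[GS]{GS} M. Gerstenhaber and S. Schack, {\em Simplicial
cohomology is Hochschild cohomology}, J. Pure Appl. Algebra {\bf 30}
(1983), 143--156.

\bibitem[H]{H} M. Haiman, {\em Hilbert schemes, polygraphs and the
Macdonald positivity conjecture}, J. Amer. Math. Soc. {\bf 14} (2001),
941--1006.

\bibitem[KKLL]{KKLL} Y.-H. Kiem, I.-K. Kim, H. Lee, and K.-S. Lee,
{\em All complete intersection varieties are Fano visitors},
arXiv:1503.00125.

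\bibitem[KiL]{KiL} Y.-H. Kiem and K.-S. Lee, {\em Fano visitors, Fano
dimension and orbifold Fano hosts}, arXiv:1504.07810.

\bibitem[KuL]{KuL} A. Kuznetsov and V. Lunts, {\em Categorical
resolutions of irrational singularities}, arXiv:1212.6170.

\bibitem[LM1]{LM1} K.-S. Lee and H.-B. Moon, {\em Derived category and
ACM bundles of moduli space of vector bundles on a curve},
arXiv:2201.10033.

\bibitem[LM2]{LM2} K.-S. Lee and H.-B. Moon, {\em Derived categories
of symmetric products and moduli spaces of vector bundles on a curve},
arXiv:2309.15412.

\bibitem[M]{M} M. Mather, {\em Counting homotopy types of manifolds},
Topology (1965), 93--94.

\bibitem[N]{N} M. S. Narasimhan, {\em Derived categories of moduli
spaces of vector bundles on curves}, J. Geom. Phys. {\bf 122} (2017),
53--58.

\bibitem[O1]{O1} D. Orlov, {\em Projective bundles, monoidal
transformations, and derived categories of coherent sheaves}, Izv.
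Ross. Akad. Nauk Ser. Mat. {\bf 56} (1992), 852--862.

\bibitem[O2]{O2} D. Orlov, {\em Smooth and proper noncommutative
schemes and gluing of DG categories}, Adv. Math. {\bf 302} (2016),
59--105.

\bibitem[P]{P} A. Perry, {\em Hochschild cohomology and group
actions}, Math. Z. {\bf 297} (2021), 1273--1292.

\bibitem[T]{T} R. Thomason, {\em The classification of triangulated
subcategories}, Compositio Math. {\bf 105} (1997), 1--27.

\bibitem[TV]{TV} B. To\"en and M. Vaqui\'e, {\em Moduli of objects in
dg-categories}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 40} (2007),
387--444.

\bibitem[Ts]{Ts} J. Tsimerman, {\em The existence of an abelian
variety over $\Qb$ isogenous to no Jacobian}, Ann. of Math. {\bf 176}
(2012), 637--650.

}
\end{thebibliography}

\end{document}
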